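\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\id}{\mathit{id}}
\newcommand{\false}{\mathit{false}}
\newcommand{\Rej}{\mathit{Rej}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Op}{\mathop{\bigstar}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\Claim}{\mathit{Claim}}
\newcommand{\Move}{\mathit{Move}}
\newcommand{\TwoExp}{\mathsf{2EXPTIME}}

\title{Summaries as Game Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a context-free inclusion game, two players build a leftmost derivation, and
one of them aims for a word that a given finite automaton rejects.
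Hol\'ik, Meyer, and Muskalla showed that the winner and her strategy can be
read off a least fixed point over negation-free Boolean formulas, in optimal
doubly exponential time.
We give a short proof of their theorem.
It rests on one identity: if a Kleene approximant is left unsimplified, its
immediate subformulas are the moves of the game.
Both winning strategies follow in a paragraph each, with no normal forms, no
infinite formulas, and no termination argument beyond the finiteness of a
formula.
We also reprove the matching lower bound, by a reduction with five rule schemes.
\end{abstract}

\section{Introduction}

Synthesis for recursive programs can be phrased as a game.
A context-free grammar $G$ models the program, a finite automaton $A$ models the
specification, and every non-terminal belongs to one of two players.
Player \emph{refuter} wants to derive a word outside $\Lang(A)$, and player
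\emph{prover} wants to prevent this.

Such games can be solved by determinizing $A$ and passing to a pushdown
game~\cite{MSS,Cachat,Wal}.
Hol\'ik, Meyer, and Muskalla~\cite{HMM} found a direct method based on procedure
summaries.
They read $G$ as a system of equations over Boolean formulas, whose least
solution assigns a formula $\sigma_\alpha$ to each position~$\alpha$.
Their main theorem says that a single evaluation of $\sigma_\alpha$ tells which
player wins from $\alpha$, and that the fixed-point iteration yields her
strategy.
We prove this theorem, for the same equations and all positions, from first
principles.

\paragraph*{Overview of the Proof}
The difficulty is on refuter's side.
Keeping the summary true is not enough for her, because she also has to end the
play.
In~\cite{HMM}, formulas are brought into conjunctive normal form, and every
non-terminal in a position gets a level that names a Kleene approximant.
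The authors then describe the clauses of a composed formula, refine a choice
function on these clauses along the play, and obtain termination from a
well-founded order on sequences of levels.
A separate development relates $\sigma_\alpha$ to the infinite tree of plays.

We keep the levels and drop the rest.
The algorithm has to simplify formulas, but the proof may use any representative
of an equivalence class.
We take the one in which nothing has been simplified.
Its root is the choice of the player to move, and the children of the root are
the formulas of the successor positions (Lemma~\ref{lem:move}).
So refuter walks down a finite tree, from true node to true node, until she
reaches a leaf.
The results of~\cite{HMM} on the tree of plays, on emptiness games, and on choice
functions become corollaries.

\paragraph*{Complexity}
Deciding the winner is $\TwoExp$-complete~\cite{MSS,HMM}, and we reprove both
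bounds.
For membership, truth tables suffice.
The hardness proof in~\cite{HMM} gives every tape cell a binary address and has
to detect eight kinds of faulty encodings.
Ours has no addresses, and refuter can cheat in just one way while the
computation is being written.
The only result we import is $\mathsf{AEXPSPACE}=\TwoExp$~\cite{CKS}, and it is
used for hardness alone.

\section{Context-Free Inclusion Games}

We use the setting of~\cite{HMM}.
Let $G=(N,T,P)$ be a context-free grammar in which each non-terminal has at least
one rule, and let $|G|$ be the total number of symbols on both sides of its
rules.
The set $N$ is split between refuter and prover.
Let $A=(T,Q,q_0,Q_F,\to)$ be a non-deterministic finite automaton.
The letter $w$ always stands for a word in $T^*$.

\begin{definition}
The positions of the \emph{inclusion game} are the sentential forms
$\alpha\in(N\cup T)^*$.
In position $wX\beta$ with $X\in N$, the owner of $X$ picks a rule $X\to\eta$ and
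moves to $w\eta\beta$.
Refuter wins a play if it reaches a terminal word outside $\Lang(A)$.
Prover wins all other maximal plays, including the infinite ones.
\end{definition}

A \emph{strategy} selects a player's move, given the play so far.
It is \emph{positional} if it looks only at the current position.
A player's \emph{winning region} consists of the positions from which one of her
strategies wins against every behavior of the opponent.

\begin{example}\label{ex:running}
Give refuter the rules $X\to YX\mid\varepsilon$ and prover the rules
$Y\to a\mid b$.
Let $A$ be the two-state automaton for the words of even length.
Refuter wins from $X$ by using $X\to YX$ once and then $X\to\varepsilon$.
\end{example}

\section{From Games to Fixed Points}

This section sets up the equations of~\cite{HMM}.
We take care to distinguish equality of formulas, written $=$, from logical
equivalence, written $\Leftrightarrow$.

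\subsection{Domain}

A \emph{box} is a relation on $Q$.
The set $\B$ of all boxes has $k=2^{|Q|^2}$ elements.
It is a monoid under relational composition $\rho;\tau$, with unit $\id$.
The box of a word is $\rho_w=\{(q,q')\mid q\xrightarrow{w}q'\}$, so that
$\rho_\varepsilon=\id$ and $\rho_{uv}=\rho_u;\rho_v$.

A \emph{formula} is a finite tree.
Each leaf is a box or $\false$.
Each inner node is labeled $\wedge$ or $\vee$ and has one or more children.
For $R\subseteq\B$, we write $R\models F$ if $F$ holds when exactly the boxes in
$R$ are true.
As there is no negation, enlarging $R$ preserves $R\models F$.
We write $F\Rightarrow F'$ if every $R$ that satisfies $F$ satisfies $F'$.

Let $\Rej$ be the set of boxes that are disjoint from $\{q_0\}\times Q_F$.
Thus $\rho_w\in\Rej$ iff $w\notin\Lang(A)$.
A formula $F$ is \emph{rejecting} if $\Rej\models F$.

\subsection{Operations}

\begin{definition}
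The formula $\rho;H$ results from $H$ by replacing each box $\tau$ with the box
$\rho;\tau$.
The \emph{composition} $F;H$ results from $F$ by replacing each box $\rho$ with
the formula $\rho;H$.
\end{definition}

Up to equivalence, this is the composition of~\cite{HMM}, where occurrences of
$\false$ are simplified away.
In particular, $F;\false\Leftrightarrow\false$, since all leaves of $F;\false$
are $\false$.

\begin{lemma}\label{lem:comp}
Composition is associative with unit $\id$, as an operation on trees.
If $F\Rightarrow F'$ and $H\Rightarrow H'$, then $F;H\Rightarrow F';H'$.
\end{lemma}

\begin{proof}
Both $(F;H);J$ and $F;(H;J)$ put a copy of $H$ at each box $\rho$ of $F$, put a
copy of $J$ at each box $\tau$ of that copy, and relabel each box $\pi$ of the
latter to $\rho;\tau;\pi$.
Composing with $\id$ changes nothing.

An implication survives if we apply one substitution to both sides.
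Hence $F;H\Rightarrow F';H$, and $\rho;H\Rightarrow\rho;H'$ for all $\rho$.
The latter gives $F';H\Rightarrow F';H'$, as $F'$ has no negation.
\end{proof}

\subsection{System of Equations}\label{sec:equations}

Let $\Op_{X\to\eta}$ denote a node with one child for each rule of $X$, labeled
$\vee$ if refuter owns $X$ and $\wedge$ if prover does.
The equations, read modulo equivalence, are
\[
  F_X\ \Leftrightarrow\ \Op_{X\to\eta}F_\eta\qquad(X\in N),
\]
where $F_\varepsilon=\id$, $F_a=\rho_a$ for $a\in T$, and
$F_{\alpha\beta}=F_\alpha;F_\beta$.

To name the Kleene approximants, we attach levels $i\in\mathbb{N}$ to
non-terminals.
A \emph{marking} of $\alpha$ replaces each occurrence of a non-terminal $X$ by
some $X^{(i)}$, where $i$ may depend on the occurrence.
The marking that uses level $i$ throughout is $\alpha^{(i)}$.
Each marking $\gamma$ has a formula $[\gamma]$, defined by recursion on the
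levels:
\[
  [\varepsilon]=\id,\quad [a]=\rho_a,\quad [\gamma\gamma']=[\gamma];[\gamma'],
  \quad [X^{(0)}]=\false,\quad [X^{(i+1)}]=\Op_{X\to\eta}[\eta^{(i)}].
\]
These are equalities of trees.
Nothing is simplified, not even a node with a single child.

By Lemma~\ref{lem:comp} and induction on $i$, the approximant $[X^{(i)}]$ implies
$[X^{(i+1)}]$, and it implies the $X$-component of every solution.
There are only $|N|\cdot2^k$ pairs $(X,R)$, so the set of those with
$R\models[X^{(i)}]$ cannot keep growing.
Hence some $m\le|N|\cdot2^k$ satisfies
\begin{equation}\label{eq:stable}
  [X^{(m)}]\ \Leftrightarrow\ [X^{(m+1)}]\qquad\text{for all }X\in N,
\end{equation}
and the formulas $[X^{(m)}]$ form the least solution.
The \emph{summary} of $\alpha$ is $\sigma_\alpha=[\alpha^{(m)}]$.

\section{Semantics}

The link between formulas and plays is the following identity.

\begin{lemma}\label{lem:move}
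For all $w\in T^*$, $X\in N$, $i\in\mathbb{N}$, and markings $\gamma$, we have,
as trees,
\[
  [wX^{(0)}\gamma]=\false
  \qquad\text{and}\qquad
  [wX^{(i+1)}\gamma]=\Op_{X\to\eta}[w\eta^{(i)}\gamma].
\]
\end{lemma}

\begin{proof}
The map $F\mapsto\rho_w;F;[\gamma]$ only replaces the boxes at the leaves of $F$.
So it fixes $\false$ and commutes with $\Op$.
Apply it to the definitions of $[X^{(0)}]$ and $[X^{(i+1)}]$.
\end{proof}

\section{Winning Regions and Strategies}

It costs nothing to allow an arbitrary target $R\subseteq\B$.
In the \emph{$R$-game}, refuter wins the plays that reach a terminal word $w$
with $\rho_w\in R$, and prover wins all other maximal plays.
The inclusion game is the case $R=\Rej$.

\begin{theorem}[\cite{HMM}]\label{thm:main}
Refuter wins the $R$-game from $\alpha$ if $R\models\sigma_\alpha$, and prover
wins it otherwise.
In particular, inclusion games are determined.
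Refuter's winning region is $\{\alpha\mid\sigma_\alpha\text{ is rejecting}\}$,
and prover's is the complement.
\end{theorem}

We prove the two halves in turn.
Fix $R$, and call $F$ \emph{true} if $R\models F$ and \emph{false} otherwise.

\subsection{Strategy for Prover}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\sigma_\alpha$ is false]
Prover keeps the summary of the current position false.
By~\eqref{eq:stable} and Lemmas~\ref{lem:comp} and~\ref{lem:move},
\[
  \sigma_{wX\beta}\ \Leftrightarrow\ [wX^{(m+1)}\beta^{(m)}]
  \ =\ \Op_{X\to\eta}\sigma_{w\eta\beta}.
\]
On her turn this is a false conjunction, and she moves to a false conjunct.
On refuter's turn it is a false disjunction, so every move leads to a false
summary.
If the play ends in $w$, then $\sigma_w=\rho_w$ is false, that is,
$\rho_w\notin R$.
If it does not end, prover wins as well.
\end{proof}

\subsection{Strategy for Refuter}

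\begin{proof}[Proof of Theorem~\ref{thm:main} when $\sigma_\alpha$ is true]
Refuter maintains a marking of the current position whose formula is true,
starting with $\alpha^{(m)}$.
By Lemma~\ref{lem:move}, the leftmost non-terminal of such a marking cannot have
level~$0$.
So, unless the play is over, the marking is $wX^{(i+1)}\gamma$, and the children
of its formula are the formulas $[w\eta^{(i)}\gamma]$.
On her turn some child is true, and she plays its rule.
On prover's turn all children are true.
In both cases she continues with $w\eta^{(i)}\gamma$, where $X\to\eta$ is the
rule played.
The play thus descends the finite tree $\sigma_\alpha$ and must end.
It ends in a word $w$ for which $[w]=\rho_w$ is true, that is, $\rho_w\in R$.
\end{proof}

This completes the proof of the main theorem.

\begin{example}
In Example~\ref{ex:running}, both letters have the box $\pi$ that swaps the two
states.
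It is rejecting, and $\id$ is not.
We can take $m=2$, and
\[
  \sigma_X=[X^{(2)}]=\bigl((\false\vee\pi)\wedge(\false\vee\pi)\bigr)\vee\id.
\]
The true branches spell out the winning strategy: apply $X\to YX$, let prover
pick a letter, and apply $X\to\varepsilon$.
The equivalent formula $\pi\vee\id$ no longer shows this.
Indeed, applying $X\to YX$ forever keeps every summary rejecting, and loses.
\end{example}

\paragraph*{Implementing the Strategies}
Neither of the two strategies has to build the large trees $[\gamma]$.
Their moves depend only on truth values, so by Lemma~\ref{lem:comp} it suffices
to know the equivalence classes of the approximants up to level $m$.
There are finitely many classes.

Prover's strategy is positional and the same for her whole region.
Her move at $wX\beta$ depends only on $\rho_w$, $X$, and the class of
$\sigma_\beta$, so it can be stored in a finite table.
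Both regions are regular, since a finite automaton can maintain the class of
$\sigma_\alpha$ while reading $\alpha$.

Refuter's strategy runs on a pushdown automaton.
The control state holds the box of the terminal prefix.
The stack holds the rest of the marking, each symbol paired with the class of the
formula for the suffix after it.
The state and the top entry determine her move.

Refuter also has a computable positional strategy for her whole region.
Among the finitely many markings of the current position with levels at most $m$
and a true formula, she takes one whose formula has least height, and moves as
above.
After each move of either player, a child of this formula is a candidate for the
new position.
So the least height decreases until a word with its box in $R$ is reached.

\subsection{Consequences}

The remaining semantic results of~\cite{HMM} follow by varying $R$.
There, the tree $\mathcal{T}_\alpha$ of all plays from $\alpha$ is read as an
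infinite formula and evaluated in stages.
At stage~$0$, the leaves $w$ with $\rho_w\in R$ are true.
Each later stage adds refuter's inner nodes that have a true child, and prover's
inner nodes all of whose children are true.
We write $R\models\mathcal{T}_\alpha$ if the root is true at some finite stage.

\begin{corollary}
Let $\alpha$ be a position.
\begin{enumerate}
\item $\mathcal{T}_\alpha\Leftrightarrow\sigma_\alpha$.
\item Prover can force an infinite play from $\alpha$ iff
      $\sigma_\alpha\Leftrightarrow\false$.
\item Choose one box from each clause of a negation-free conjunctive normal form
      of $\sigma_\alpha$.
      Then refuter can force the play from $\alpha$ to end in a word whose box
      was chosen.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By induction on $j$, a node is true at stage $j$ iff refuter can win the
$R$-game from it within $j$ moves.
If $R\models\sigma_\alpha$, her strategy needs at most as many moves as the
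height of $\sigma_\alpha$.
Otherwise she cannot win at all.
(2) Take $R=\B$, which satisfies every satisfiable formula.
(3) Take for $R$ the set of chosen boxes, which satisfies every clause.
\end{proof}

\section{Complexity}

The decision problem is: given $G$, $A$, and $\alpha$, does refuter win the
inclusion game from $\alpha$?

\subsection{Hardness}

\begin{theorem}[\cite{MSS,HMM}]\label{thm:hard}
The problem is $\TwoExp$-hard.
\end{theorem}

The players push a computation onto the sentential form, one cell at a time.
Before each cell, refuter states which three cells lie one configuration back.
Prover either believes her or ends the simulation to have the statement checked.

\begin{proof}
By~\cite{CKS}, every language in $\TwoExp$ is accepted by an alternating one-tape
Turing machine $M$ that uses at most $2^{p(|x|)}$ cells on input $x$, for some
polynomial $p$.
Fix $M$, and let $x$ be an input.
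After routine adjustments, $M$ starts in a non-accepting state on the blank
cell~$2$, with $x$ immediately to the right, and has a unique first transition
$\delta_0$.
Every non-accepting state has a transition for every tape symbol, so $M$ rejects
by looping.
The input and the head stay within the cells $2,\dots,\ell-1$, where $\ell=2^n+1$
and $n$ is polynomial in $|x|$.
If $M$ accepts $x$, the existential player can force an accepting state.
Otherwise, the universal player can avoid accepting states forever.

\emph{Transcripts.}
Let $\Sigma$ be the disjoint union of the tape alphabet and the set of
transitions.
We write a computation as a sequence $c_1c_2\ldots$ over $\Sigma$ by
concatenating its configurations, $\ell$ cells each, and recording each scanned
cell as the transition taken there.
The sequence begins with $c_1\ldots c_s=\blank\,\delta_0\,x$, where $\blank$ is
the blank.
Put $c_j=\blank$ for $j\le0$.
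The \emph{window} of $j>s$ is
\[
  t_j=(c_{j-\ell+1},\,c_{j-\ell},\,c_{j-\ell-1}).
\]
It shows the same cell and its two neighbors one step earlier.
Hence it determines the tape symbol at $j$, whether the head is there, and if so
in which state.
This is also correct at the ends of a configuration, because the cells $1$ and
$\ell$ are always blank and unscanned.
It is correct for $s<j\le\ell$, where an all-blank window yields a blank.

If $t\in\Sigma^3$ yields an unscanned symbol $a$, put $O(t)=\{a\}$.
If it yields $a$ scanned in a non-accepting state $q$, let $O(t)$ be the set of
transitions from $(q,a)$, and call $t$ \emph{universal} if $q$ is.
If it yields an accepting state, call $t$ \emph{accepting}.
Triples with several transitions are never windows; we let them yield an
unscanned blank.

\emph{The grammar.}
The terminals are the triples $t\in\Sigma^3$ and the pairs $(c,d)$ of a letter
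$c\in\Sigma$ and a \emph{digit} $d\in\{0,\dots,n\}$.
The rules are
\begin{align*}
  S&\to\Claim_t &&\text{for all }t,\\
  \Claim_t&\to\Move_t\mid t,\\
  \Move_t&\to S\,C_c &&\text{for }c\in O(t),\text{ or only }
                        \Move_t\to\varepsilon\text{ if $t$ is accepting},\\
  C_c&\to(c,d) &&\text{for all }d,\\
  Z&\to C_\blank\,Z\mid\varepsilon.
\end{align*}
Prover owns all $\Claim_t$, and $\Move_t$ for universal $t$.
Refuter owns everything else.
\emph{Round} $j$ starts in the position $S\,C_{c_{j-1}}\cdots C_{c_1}Z$, and the
game starts with round $s+1$.

If prover \emph{challenges} in round $j$ by playing $\Claim_t\to t$, all
remaining moves are refuter's.
The words she can derive are exactly
\begin{equation}\label{eq:word}
  t\,(c_{j-1},d_1)(c_{j-2},d_2)\cdots(c_{j-r},d_r)
\end{equation}
with $r\ge j-1$ and arbitrary digits.

\emph{The automaton.}
Consider the following $n+1$ tests on a triple $t$ followed by pairs.
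\begin{description}
\item[$D_h$, for $0\le h<n$:] Among the digits that are at least $h$, the first,
  third, \dots\ equal $h$, and the second, fourth, \dots\ exceed $h$.
\item[$E$:] The digit $n$ occurs, at least two more pairs follow the first pair
  containing it, and the letters of this pair and the next two spell $t$.
\end{description}
Each test is decided by a deterministic automaton whose number of states depends
only on $M$.
The automaton $A$ reads an initial triple, guesses a test, and accepts if that
test fails.
It rejects all words that do not start with a triple.
It has $O(n)$ states, and the whole game is constructed in polynomial time.

\emph{Refuter wins a challenge in round $j$ iff $t=t_j$.}
Suppose the word~\eqref{eq:word} passes every $D_h$.
Then for all $h\le n$ we have $d_i\ge h$ iff $2^h$ divides $i$.
This is trivial for $h=0$, and $D_h$ carries it from $h$ to $h+1$.
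So the digit $n$ can first occur only at $i=2^n=\ell-1$, and passing $E$ forces
$t=t_j$.
Conversely, if $t=t_j$, refuter passes all tests by choosing $r\ge\ell+1$ and
$d_i=\max\{h\le n : 2^h\text{ divides }i\}$.

\emph{Correctness.}
As long as refuter claims $t_j$ in each round $j$ and is not challenged, the play
writes a computation of $M$.
Refuter picks its existential transitions and prover its universal ones.
If $M$ accepts $x$, refuter makes true claims and follows the existential
player's strategy.
Either she is challenged and wins, or the play reaches $\Move_t\to\varepsilon$.
In the latter case she derives a word of pairs, which $A$ rejects.
If $M$ does not accept $x$, prover follows the universal player's strategy and
challenges the first false claim.
Either she wins that challenge, or the play is infinite.
\end{proof}

\subsection{Membership}

The algorithm of~\cite{HMM} computes the approximants modulo equivalence
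until~\eqref{eq:stable} holds, composes $\sigma_\alpha$, and evaluates it at
$\Rej$.
It is correct by Theorem~\ref{thm:main}.

\begin{theorem}[\cite{HMM}]\label{thm:member}
Once the input is read, the algorithm can be run in time
$(|G|^2+|\alpha|)\cdot2^{O(k)}$, where $k=2^{|Q|^2}$.
\end{theorem}

\begin{proof}
Store each class as a truth table of $2^k$ bits.
Conjunction, disjunction, and comparison take time $2^{O(k)}$.
So does composition, because by its definition
\[
  R\models F;H\quad\text{iff}\quad
  \bigl\{\rho \bigm| \{\tau\mid\rho;\tau\in R\}\models H\bigr\}\models F.
\]
There are at most $|N|\cdot2^k+1$ iterations (Section~\ref{sec:equations}), each
with $O(|G|)$ operations.
Another $|\alpha|$ compositions give $\sigma_\alpha$.
\end{proof}

The bound also holds if formulas are stored as sets of clauses, as
in~\cite{HMM}.
These convert to tables and back in time $2^{O(k)}$; for the way back, take the
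clause $\B\setminus R$ for each falsifying $R$.
Theorems~\ref{thm:hard} and~\ref{thm:member} combine as follows.

\begin{corollary}
Deciding the winner of a context-free inclusion game is $\TwoExp$-complete.
\end{corollary}

\section{Related Work}

The theorems, the domain, and the equations are due to Hol\'ik, Meyer, and
Muskalla~\cite{HMM}.
So are prover's strategy, the device of giving each occurrence of a non-terminal
its own level, and the implementations by a table and by a pushdown automaton.
What we add is the use of Lemma~\ref{lem:move} as an identity of trees.
It makes one object serve as refuter's invariant, as her rule for moving, and as
her measure of progress.

The view of approximants as truncated unfoldings is classical.
Over semirings, the $i$-th Kleene approximant sums the derivation trees of
bounded height; see Esparza, Kiefer, and Luttenberger~\cite{EKL}.
Lemma~\ref{lem:move} is a two-player analogue.
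Walking down a true formula is the usual evaluation game of propositional logic.

Several works connect games and fixed points in richer settings, and use more
machinery to do so.
Hesselink~\cite{Hes} equates weakest preconditions with a game semantics for
recursive procedures with unbounded angelic and demonic choice.
He passes through an unfolded declaration, an idea akin to the levels, and then
through a stack semantics.
Meyer, Muskalla, and Neumann~\cite{MMN} extend summaries to infinite words and
retain the choice functions.
Hague, Meyer, and Muskalla~\cite{HagueMM} treat higher-order schemes.
They first solve the game in an infinite domain of formulas over words, and then
transfer the fixed point to finite domains.
Keskin, Meyer, and van der Wall~\cite{KMW} axiomatize a contextual preorder on
programs with alternation.
The distributive laws behind Lemma~\ref{lem:move} appear among their axioms, next
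to a least-fixed-point rule.
We make no claim about these more general settings.

Pushdown games are solved by reduction to finite games~\cite{Wal} or by
saturation~\cite{Cachat}.
Hague and Ong~\cite{HO} streamlined the correctness proofs for saturation; see
the survey~\cite{CH}.
Applied to the product of $G$ with a determinization of $A$, these methods also
decide the winner.
To obtain Theorem~\ref{thm:main} from them, one needs their correctness proofs
and, in addition, a translation of their output into the formulas
$\sigma_\alpha$.

The lower bound originates with Muscholl, Schwentick, and Segoufin~\cite{MSS},
for a closely related game, and was adapted to inclusion games in~\cite{HMM}.
Pushing an alternating computation and checking it by popping is a standard
technique~\cite{CKS,LLS,Wal}.
Counting to $2^n$ with $n$ small automata, here through the ruler sequence, is
folklore.
Our reduction is short because it counts only once, after the challenge.
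The stored computation then needs no addresses, separators, or markers.

\end{document}
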